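\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\gC}{{\mathfrak C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stage}[1]{\par\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title[Bounded subgroups: simple proofs]{Bounded subgroups in dependent and 2-dependent theories: simple proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C45; Secondary 03C60}
\keywords{Model theory, connected components of groups, dependent theories}

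\begin{abstract}
Let $G$ be a type-definable group in a dependent theory. By a theorem of Shelah for abelian $G$, and of Gismatullin in general, $G$ has a smallest union-type-definable subgroup of bounded index. We give a one-page proof of the general case, which uses neither generators for the subgroups nor estimates on the length of words. We then give a short proof of Shelah's theorem on bounded subgroups in 2-dependent theories, with smaller cardinals.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a type-definable group in the monster model $\gC$ of a complete first order theory $T$. Consider the subgroups of $G$ which have bounded index and are union-type-definable, over any small set of parameters. Does their intersection $H_*$ still have bounded index?

The main theorem of Shelah \cite[1.12]{Sh886} says that it does when $T$ is dependent and $G$ is abelian. Gismatullin \cite[5.3]{Gi11} removed commutativity; see also Simon \cite[\S8.1]{Si15}. The group $H_*$ is now called $G^\infty$ or $G^{000}$. The parallel result for type-definable subgroups is in \cite{Sh876}.

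The earlier proofs known to us share one plan. For a model $M$ one takes the set $X_M=\{a^{-1}a':\tp(a,M)=\tp(a',M)\}$, which generates the least bounded subgroup invariant over $M$. From a counterexample one builds a transfinite sequence of models $M_i$ and elements $c_i$, where $c_i$ lies in a fixed power of $X_{M_j}$ for all $j<i$ but not in a certain higher power of $X_{M_i}$. One makes the sequence indiscernible and estimates the length, as words in $X_{M_j}$, of products of the $c_i$. For non-abelian $G$ this needs a further lemma, that the conjugates of $X_M$ lie in $X_M^2$.

The proof in \S1 needs none of these steps. Say that a finite colouring of $G$ separates $a$ from $a'$ if $uav$ and $ua'v$ have different colours for all $u,v\in G$. There are two points.
\begin{enumerate}
\item[(A)] Elements of distinct cosets of $H_*$ are separated by a definable colouring. This is compactness.
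\item[(B)] If $T$ is dependent, uniformly definable colourings cannot separate all the pairs from an infinite set. This is one application of Ramsey's theorem.
\end{enumerate}
The Erd\H{o}s--Rado theorem for pairs then gives $(G:H_*)\le 2^{|T|}$. All three tools are already used in \cite{Sh886}. Since separation is two-sided, the factors of a product never have to be moved or cancelled, so commutativity plays no role.

In \S2, which does not depend on the results of \S1, we reprove the other theorem of Shelah's paper, \cite[2.12]{Sh886}, on 2-dependent $T$. Chernikov and Hempel have extended that theorem to $n$-dependent theories \cite{CH21} and to invariant subgroups \cite{CH24}; we do not treat these extensions.

Several ideas are borrowed. Getting the independence property from products of group elements goes back to Baldwin and Saxl \cite{BS76}. Grouping indices in pairs $2k,2k+1$, so that an exchange inside one pair is invisible to the parameters of another, comes from \cite[1.9]{Sh886} and its adaptation in \cite{Gi11}. Adding coset representatives to the parameters is as in \cite[1.8]{Sh886}, and acting on cosets is the usual passage to the normal core, as in \cite[2.2]{Gi11}. What we add in \S1 is the notion of separation, with parameters attached to pairs of elements.

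\section{Union-type-definable subgroups of bounded index}

The aim of this section is Theorem \ref{main}, which includes \cite[1.12]{Sh886} and \cite[5.3]{Gi11}.

\begin{context}\label{context}
(a) $T$ is a complete first order theory and $|T|\ge\aleph_0$ is the number of its formulas. The monster $\gC$ is $\bar\kappa$-saturated and strongly $\bar\kappa$-homogeneous; as in \cite{Sh886}, we take $\bar\kappa>|T|$ strongly inaccessible. ``Small'' means of cardinality $<\bar\kappa$, and a subgroup is bounded if its index is $<\bar\kappa$. Types are over small sets.

(b) $G=p_*(\gC)$ is a group, not necessarily abelian. Here $p_*(x)$ is a type with set of parameters $A_*$, and the group operations are restrictions of $A_*$-definable functions.

(c) A sequence of formulas in $x$ is independent if every assignment of truth values to them is realized. If $T$ is dependent, no $\varphi(x,\bar y)$ has arbitrarily long independent sequences of instances $\varphi(x,\bar b_k)$.
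\end{context}

\begin{notation}
A set is \emph{invariant over $B$} if it has the form $\mathbf P(\gC)=\bigcup\{p(\gC):p\in\mathbf P\}$ with $\mathbf P\subseteq\mathbf S(B)$. Equivalently, it is preserved by the automorphisms of $\gC$ over $B$. So ``invariant over a small set'', ``union-type-definable'' and ``$\mathbb L_{\infty,\bar\kappa}$-definable over a small set'' all mean the same.

Let $\mathbf H$ be the family of bounded subgroups of $G$ which are invariant over some small set, and let $H_*=\bigcap\mathbf H$.
\end{notation}

\begin{definition}
Let $\Delta$ denote a finite set of formulas $\varphi(x,\bar y)$ without parameters, with a common finite $\bar y$. Put
\[
\Delta[g,\bar b]=\{\varphi\in\Delta:\gC\models\varphi(g,\bar b)\}.
\]
For $a,a'\in G$ we say that $\Delta$ \emph{separates} $a$ from $a'$ when for some $\bar b$, called a witness,
\[
\Delta[uav,\bar b]\ne\Delta[ua'v,\bar b]\qquad\text{for all }u,v\in G.
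\]
\end{definition}

\begin{claim}\label{sep}
If $a,a'\in G$ and $aH_*\ne a'H_*$, then some $\Delta$ separates $a$ from $a'$.
\end{claim}

\begin{proof}
Choose $H\in\mathbf H$ with $aH\ne a'H$. Choose a small $B\supseteq A_*$ over which $H$ is invariant and which meets every left coset of $H$. For $g\in G$ let $\pi(g)$ be the permutation of $G/H$ given by left multiplication. It is determined by $\tp(g,B)$, because for $s,t\in B\cap G$ we have $gsH=tH$ iff $t^{-1}gs\in H$.

Now $\pi$ is a homomorphism and $\pi(a)\ne\pi(a')$, so $\pi(uav)\ne\pi(ua'v)$ for all $u,v\in G$. Hence no $u,v\in G$ satisfy all the equivalences
\[
\varphi(uav,\bar b)\leftrightarrow\varphi(ua'v,\bar b)\qquad(\varphi\text{ a formula},\ \bar b\text{ from }B).
\]
By saturation, finitely many of them are already inconsistent with $p_*(u)\cup p_*(v)$. After adding dummy variables, these give $\Delta$ and a witness.
\end{proof}

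\begin{mc}\label{ramsey}
Assume $T$ is dependent and $a_i\in G$ for $i<\omega$. Then no single $\Delta$ separates $a_i$ from $a_j$ for all $i<j<\omega$.
\end{mc}

\begin{proof}
Suppose $\Delta$ does, with witnesses $\bar b_{i,j}$, and fix $n\ge1$. For finite $w\subseteq\omega$ let $a_w$ be the product of the $a_i$, $i\in w$, in increasing order of $i$. Colour each set $w=\{i_0<\dots<i_n\}$ by the array
\[
\bigl\langle\Delta[a_{w\setminus\{i_\ell\}},\bar b_{i_k,i_{k+1}}]:k<n,\ \ell\le n\bigr\rangle .
\]
There are finitely many colours. By Ramsey's theorem we may pass to a subsequence and assume that the colour is constant. For $\eta\in{}^n2$ let
\[
g_\eta=a_{\eta(0)}\,a_{2+\eta(1)}\cdots a_{2(n-1)+\eta(n-1)}.
\]
Then for each $k<n$:
\begin{enumerate}
\item[$\circledast_1$] $\Delta[g_\eta,\bar b_{2k,2k+1}]$ depends on $\eta$ only through $\eta(k)$.
\end{enumerate}
[Why? The set $w=\{2m+\eta(m):m<n\}\cup\{2k,2k+1\}$ has $n+1$ elements, with $i_k=2k$ and $i_{k+1}=2k+1$. Also $g_\eta=a_{w\setminus\{i_\ell\}}$ for $\ell=k+1-\eta(k)$. So the value in question is entry $(k,\ell)$ of the constant colour.]
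\begin{enumerate}
\item[$\circledast_2$] Its values for $\eta(k)=0$ and for $\eta(k)=1$ are different.
\end{enumerate}
[Why? Changing just $\eta(k)$ from $0$ to $1$ changes $g_\eta$ from $ua_{2k}v$ to $ua_{2k+1}v$ for some $u,v\in G$, and $\bar b_{2k,2k+1}$ is a witness.]

So for some $\varphi_k\in\Delta$, the truth value of $\varphi_k(g_\eta,\bar b_{2k,2k+1})$ is either $\eta(k)$ for all $\eta$, or $1-\eta(k)$ for all $\eta$. Thus $\langle\varphi_k(x,\bar b_{2k,2k+1}):k<n\rangle$ is independent. Some member of $\Delta$ occurs at least $n/|\Delta|$ times among the $\varphi_k$. As $n$ is arbitrary and $\Delta$ is finite, this contradicts dependence.
\end{proof}

\begin{theorem}\label{main}
If $T$ is dependent, then:
\begin{enumerate}
\item[(a)] $H_*=\mathbf P(\gC)$ for some $\mathbf P\subseteq\mathbf S(A_*)$;
\item[(b)] $(G:H_*)\le2^{|T|}$, so $H_*$ is a bounded subgroup;
\item[(c)] a subgroup of $G$ which is $\mathbb L_{\infty,\bar\kappa}$-definable over a small set is bounded iff it includes $H_*$.
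\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every automorphism of $\gC$ over $A_*$ permutes $\mathbf H$, hence preserves $H_*$.

(b) Otherwise take $(2^{|T|})^+$ elements of $G$ in distinct left cosets of $H_*$. By \ref{sep}, we can colour each pair of them by some $\Delta$ which separates it. There are at most $|T|$ colours, so the Erd\H{o}s--Rado theorem $(2^{|T|})^+\to(\omega)^2_{|T|}$ gives an infinite set all of whose pairs have the same colour. This contradicts \ref{ramsey}.

(c) ``Only if'' is the definition of $H_*$, and ``if'' follows from (b).
\end{proof}

\section{On the 2-dependent case}

We keep Context \ref{context} and prove Theorem \ref{two}. The decreasing chain in Stage A of its proof, and the copying of $\bar b$ into $M$ in Stage C, follow \cite[2.12]{Sh886}. The partition theorems, indiscernibles and two rounds of taking quotients used there are replaced by \ref{local} and \ref{crt}. Stage B imitates the familiar way of getting an independent sequence from local character and Fodor's lemma.

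\begin{definition}
1) $T$ is \emph{2-dependent} if there is no independent sequence of the form $\langle\varphi(\bar x,\bar c_i,\bar b_j):i,j<\omega\rangle$.

2) For a type or formula $q(x)$ write $q(G)=G\cap q(\gC)$. For small $B\supseteq A_*$, let $G_B$ be the intersection of all bounded subgroups of the form $q(G)$ with $q$ a type over $B$.

3) A subgroup is \emph{basic} (over $B$) if it is bounded and equals $q(G)$ for a countable type $q$ (over $B$). Such subgroups are closed under countable intersections. An empty intersection of subgroups means $G$.
\end{definition}

The first observation is standard; cf.\ \cite[2.3]{Sh886}.

\begin{observation}\label{basic}
$G_B$ is the intersection of the subgroups which are basic over $B$.
\end{observation}

\begin{proof}
Let $q(G)$ be a bounded subgroup, with $q$ over $B$ and closed under conjunctions, and let $\psi_0\in q$. By compactness choose $\psi_{n+1}\in q$ with $\psi_{n+1}(G)^{-1}\psi_{n+1}(G)\subseteq\psi_n(G)$. Then $\bigcap_n\psi_n(G)$ is a basic subgroup lying between $q(G)$ and $\psi_0(G)$.
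\end{proof}

\begin{claim}\label{local}
Let $L$ be basic, let $\cH$ be a small family of type-definable subgroups of $G$, and let $N=\bigcap\cH$. Then $\bigcap\cH_0\subseteq NL$ for some countable $\cH_0\subseteq\cH$.
\end{claim}

\begin{proof}
Write $L=\bigcap_nX_n$, where the sets $X_n=\psi_n(G)$ decrease. As $L$ is bounded, compactness gives a finite cover $\cU_n$ of $G$ by left translates of $X_n$. For each $U\in\bigcup_n\cU_n$ which is disjoint from $N$, use compactness to find finitely many members of $\cH$ whose intersection is disjoint from $U$. Let $\cH_0$ consist of all the members so chosen.

Let $g\in G\setminus NL$. Then $gL\cap N=\emptyset$, so by compactness $gX_n^{-1}X_n\cap N=\emptyset$ for some $n$. Take $U\in\cU_n$ containing $g$. Then $U\subseteq gX_n^{-1}X_n$, so $U$ is disjoint from $N$, hence from $\bigcap\cH_0$. Thus $g\notin\bigcap\cH_0$.
\end{proof}

Next comes a form of the Chinese remainder theorem.

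\begin{observation}\label{crt}
Let $P,L_0,\dots,L_{n-1}$ be subgroups of $G$ such that
\[
P\subseteq\Bigl(P\cap\bigcap_{j<i}L_j\Bigr)L_i\qquad\text{for all }i<n.
\]
Then $P\cap\bigcap_{i<n}g_iL_i\ne\emptyset$ for all $g_0,\dots,g_{n-1}\in P$.
\end{observation}

\begin{proof}
Suppose inductively that $g\in P\cap\bigcap_{j<i}g_jL_j$. Choose $h\in P\cap\bigcap_{j<i}L_j$ with $g^{-1}g_i\in hL_i$. Then $gh\in P\cap\bigcap_{j\le i}g_jL_j$.
\end{proof}

\begin{theorem}\label{two}
Assume $T$ is 2-dependent, $M\prec\gC$ is a small $(|A_*|+\aleph_0)^+$-saturated model including $A_*$, and $\bar b$ is a finite tuple. Then there is a type $r$ over $M\cup\bar b$, of cardinality $\le|T|+\aleph_1$, such that $r(G)$ is a bounded subgroup and
\[
G_{M\cup\bar b}=G_M\cap r(G).
\]
\end{theorem}

\begin{proof}
Suppose there is no such $r$. Let $N=G_M$ and $\mu=(|T|+\aleph_1)^+$.

\stage{A} By induction on $\alpha<\mu$ choose $H_\alpha$, basic over $M\cup\bar b$, and $d_\alpha$ such that
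\[
d_\alpha\in N_\alpha\setminus H_\alpha,\qquad\text{where }N_\alpha=N\cap\bigcap_{\beta<\alpha}H_\beta .
\]
If this were impossible at $\alpha$, then $N_\alpha=G_{M\cup\bar b}$ by \ref{basic}, and the union of the countable types defining the $H_\beta$, $\beta<\alpha$, would serve as $r$.

The type-definable sets $H_\alpha$ and $d_\alpha H_\alpha$ are disjoint. So some finite conjunction $\varphi_\alpha(x,\bar c_\alpha,\bar b)$ from the type defining $H_\alpha$, with $\bar c_\alpha$ from $M$, is true on all of $H_\alpha$ and false on all of $d_\alpha H_\alpha$.

\stage{B} Let $\alpha<\mu$ have cofinality $\aleph_1$. Applying \ref{local} to $H_\alpha$ and the chain $\{N_\gamma:\gamma<\alpha\}$, we get $\gamma<\alpha$ with $N_\gamma\subseteq N_\alpha H_\alpha$. By Fodor's lemma a single $\gamma$ works for $\mu$ many $\alpha>\gamma$. As $\mu>|T|$, among these there are $\alpha(0)<\alpha(1)<\cdots$ for which $\varphi_{\alpha(i)}$ is one and the same formula $\varphi$.

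Fix $n<\omega$ and let $L=\bigcap_{i<n}H_{\alpha(i)}$. Then:
\begin{enumerate}
\item[$\circledast$] for each $J\subseteq n$ there is $g_J\in N$ such that, for all $g\in g_JL$ and $i<n$, we have $\gC\models\varphi(g,\bar c_{\alpha(i)},\bar b)$ iff $i\in J$.
\end{enumerate}
[Why? As $N_{\alpha(i)}\subseteq N_\gamma\cap\bigcap_{j<i}H_{\alpha(j)}$, the groups $N_\gamma,H_{\alpha(0)},\dots,H_{\alpha(n-1)}$ satisfy the hypothesis of \ref{crt}. Also $d_{\alpha(i)}\in N_\gamma$. So some $g_J\in N_\gamma$ lies in $H_{\alpha(i)}$ for $i\in J$ and in $d_{\alpha(i)}H_{\alpha(i)}$ for $i\in n\setminus J$.]

\stage{C} By \ref{basic} and \ref{local} there is $P$, basic over $M$, with $N\subseteq P\subseteq NL$. Let $A\subseteq M$ consist of $A_*$, the tuples $\bar c_{\alpha(i)}$ for $i<n$, and the countably many parameters from $M$ used to define $P$ and $L$. By the saturation of $M$, choose successively for $j<n$ an automorphism $f_j$ of $\gC$ over $A\cup\bar b_0\cup\dots\cup\bar b_{j-1}$ such that $\bar b_j:=f_j(\bar b)$ lies in $M$.

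The group $L_j=f_j(L)$ is basic over $A\cup\bar b_j\subseteq M$, so it includes $N$. Hence $P\subseteq NL\subseteq(P\cap\bigcap_{k<j}L_k)L$. Since $f_j$ preserves $P$ and each $L_k$ with $k<j$, applying it gives
\[
P\subseteq\Bigl(P\cap\bigcap_{k<j}L_k\Bigr)L_j .
\]

Now let $J_0,\dots,J_{n-1}\subseteq n$ be arbitrary. Each $f_j(g_{J_j})$ lies in $P$, so by \ref{crt} there is $g\in\bigcap_{j<n}f_j(g_{J_j}L)$. By $\circledast$,
\[
\gC\models\varphi(g,\bar c_{\alpha(i)},\bar b_j)\iff i\in J_j\qquad(i,j<n).
\]
So $\langle\varphi(x,\bar c_{\alpha(i)},\bar b_j):i,j<n\rangle$ is independent. As $\varphi$ does not depend on $n$, compactness shows that $T$ is not 2-dependent, a contradiction.
\end{proof}

\begin{remark}
In the terminology of \cite[2.11]{Sh886}, Theorem \ref{two} shows that $G$ has $\kappa$-based bounded subgroups for every $\kappa>|T|+|p_*|+\aleph_1$. This covers both values in \cite[2.12]{Sh886}, namely $\beth_2(|T|+|p_*|)^+$ and $((|T|+|p_*|)^{\aleph_0})^++\beth_2^+$.
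\end{remark}

\end{document}
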